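# Viscous surface waves of infinite depth: a scale-invariant existence theorem and global solutions at arbitrary Reynolds number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the free-surface Navier–Stokes equations of infinite depth in dimension $N\ge2$, with viscosity $\nu>0$, gravity $g\ge0$ and surface tension $\sigma\ge0$. We first prove global well-posedness under a scale-invariant smallness condition whose constant depends only on $N$. We then remove the smallness of the velocity. In two dimensions, an arbitrarily large initial velocity under a flat surface generates a global solution once $g+\sigma$ is large enough. The same holds in any dimension when the corresponding free-slip Navier–Stokes flow is global, in particular for potential data. As $g+\sigma\to\infty$, the solution splits, uniformly in time, into that flow and a water wave damped at Lamb's rate $2\nu|\xi|^2$.

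## 1. Introduction

The fluid occupies $\{y_N<\eta(t,y')\}\subset\mathbb R^N$. With $\mathbb D\mathbf u=\nabla\mathbf u+\nabla\mathbf u^T$, it satisfies

$$
\begin{gathered}
\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u-\nu\Delta\mathbf u+\nabla\mathbf p=0,\qquad \operatorname{div}\mathbf u=0,\\
(\nu\mathbb D\mathbf u-\mathbf pI)n=-\Big(g\eta-\sigma\operatorname{div}\tfrac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}\Big)n,\qquad \partial_t\eta+\mathbf u'\cdot\nabla\eta=\mathbf u_N ,
\end{gathered}\tag{1.1}
$$

where the second line holds on the free surface.

### Previous results

In finite depth, small global solutions were constructed by Beale [8], Guo–Tice [9] and Wang [10], among others. In infinite depth there is no Poincaré inequality, and the best results known to me are the following.

* For $g,\sigma>0$, Saito and Shibata proved linear decay estimates in [1], as a first step towards global well-posedness. They obtained it for $N=3$ in [2] and for $N\ge3$ in [3]. The parameters are fixed, and the data must be small in $L^q$-based Besov spaces both for some $q>N$ and for some $q$ close to $1$.
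* For $g=\sigma=0$ there are no waves, and the problem is parabolic in Lagrangian coordinates. Small global solutions were constructed by Oishi–Shibata [4] and, using maximal $L^1$-regularity, by Danchin–Hieber–Mucha–Tolksdorf [5], Ogawa–Shimizu [6] and Shibata–Watanabe [7]. The results of [5, 6] are scale-invariant.

For infinite depth with $g>0$, I know of no global result when $N=2$, none when $\sigma=0$, and none for large velocities. Some restriction on large data is expected, since viscous free surfaces can self-intersect [11]. For the Euler equations, the limit of large surface tension was studied on finite time intervals by Disconzi–Ebin [12].

### New results

Put $d=N-1$ and $s=N/2-1$, so that $s+\frac12=\frac d2$. Let $\Omega=\{(x',z):z<0\}$ and $\Sigma=\partial\Omega$. For $k\in2^{\mathbb Z}$, let $f_k=\Delta_kf$ be the Littlewood–Paley block in $x'$, with spectrum in $k/2\le|\xi|\le2k$. Write $\|\cdot\|$ for the $L^2$ norm on $\Omega$ or $\Sigma$, and for $f=\sum f_k$ set

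$$\|f\|_{B^a}=\sum_kk^a\|f_k\|.$$

On $\Sigma$ this is the $\dot B^a_{2,1}$ norm. On $\Omega$ it involves no vertical derivative.

Let $|D|=|\nabla'|$, $\bar f=e^{z|D|}f$ and $m=g+\sigma|D|^2$. As in [8], we flatten the domain by $\Phi=(x',z+\bar\eta)$ and set

$$u=\mathbf u\circ\Phi,\qquad p=\mathbf p\circ\Phi,\qquad J=1+\partial_z\bar\eta,\qquad M=JI-e_N\otimes\nabla\bar\eta .$$

Incompressibility becomes $\operatorname{div}(Mu)=0$. We call data **admissible** if they satisfy this constraint and

$$u_0\in B^s\cap B^{s+1},\qquad \eta_0\in B^s\cap B^{d/2+2},\qquad \|\nabla\bar\eta_0\|_\infty<1 .$$

A **global solution** is a solution of the weak formulation (4.1) that lies in the space $X([0,T])$ of §2 for all $T$, with $u\in C([0,\infty);B^s)$ and $\|\nabla\bar\eta\|_\infty<1$. Uniqueness is meant in this class. The solution is **regular** if

$$\eta\in L^\infty(\mathbb R_+;B^{d/2+2}),\qquad u\in L^2(\mathbb R_+;L^\infty),\qquad \partial_tu,\nabla^2u,\nabla p\in L^1_{\rm loc}((0,\infty);L^2_{\rm loc}(\overline\Omega)).$$

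The surface is then a $C^2$ graph of bounded curvature, and (1.1) holds in the strong sense.

**Theorem 1.** Let $N\ge2$, $\nu>0$, $g,\sigma\ge0$, and

$$\mathcal E(t)=\nu^{-1}\big(\|u(t)\|_{B^s}+\|\sqrt m\,\eta(t)\|_{B^s}\big)+\|\eta(t)\|_{B^{d/2+1}} .$$

There are $c,C>0$, depending only on $N$, such that admissible data with $\mathcal E(0)\le c$ generate a unique global solution. It is regular, and $\mathcal E(t)\le C\mathcal E(0)$.

If $g+\sigma>0$, then $\mathcal E(t)\to0$. If moreover $0<\gamma<\min(2,N-\frac32)$, $u_0,\eta_0\in B^{s-\gamma}$ and $\mathcal E(0)\le c(N,\gamma)$, then $\mathcal E(t)=O(t^{-\gamma/2})$.

The quantity $\mathcal E$ is invariant under both scalings of (1.1), which also act on $(\nu,g,\sigma)$. The extra derivative in the definition of admissibility need not be small. Our spaces differ from those of [2–7], so Theorem 1 does not literally contain those statements.

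Let $Q$ be the $L^2(\Omega)$-orthogonal projection onto harmonic gradients $\nabla\bar\psi$. If $\operatorname{div}u_0=0$, then $(I-Q)u_0$ is tangent to $\Sigma$. Consider the following condition.

**(H)** The Navier–Stokes equations in $\Omega$, with $U_N=\partial_zU'=0$ on $\Sigma$ and $U(0)=(I-Q)u_0$, have a global solution with $|D|^sU\in L^\infty(\mathbb R_+;L^2)$ and $|D|^s\nabla U\in L^2(\mathbb R_+;L^2)$.

By reflection, this is a problem on $\mathbb R^N$. **For $N=2$, condition (H) always holds**, by Leray's theorem. It holds with $U=0$ for potential data. For $N=3$ it holds whenever the reflected datum generates a global Fujita–Kato solution, since such solutions lie in $L^\infty\dot H^{1/2}\cap L^2\dot H^{3/2}$ [17].

**Theorem 2.** Fix $N\ge2$ and $\nu>0$, and let $g_n+\sigma_n\to\infty$. Suppose that admissible data satisfy

$$u_0^n\to u_0\ \text{ in }B^s,\qquad \sqrt{m_n}\,\eta_0^n\to\zeta_0\ \text{ in }B^s,\qquad \eta^n_0\to0\ \text{ in }B^{d/2+1},$$

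where $u_0$ and $\zeta_0$ have arbitrary size and $u_0$ satisfies (H). Then for all large $n$ there is a unique global solution. It is regular, and with norms taken over $t\in\mathbb R_+$,

$$\|\eta^n\|_{L^\infty B^{d/2+1}}+\|u^n-U\|_{L^2L^\infty}+\|(I-Q)u^n-U\|_{L^\infty B^s}\to0 .$$

Write $Qu^n=\nabla\bar\psi^n$, $a^n=\sqrt{m_n}\,\eta^n+i|D|^{1/2}\psi^n$ and $\omega_n=(g_n|D|+\sigma_n|D|^3)^{1/2}$. Then

$$\big\|a^n-e^{-t(i\omega_n+2\nu|D|^2)}a^n(0)\big\|_{L^\infty B^s}\to0 .$$

**Corollary 3.** Let $N=2$, $\nu>0$ and $\eta_0=0$. Let $u_0\in B^0\cap B^1$ be any divergence-free field.

1. There is $G=G(u_0,\nu)$ such that the solution is global and regular whenever $g+\sigma\ge G$.
2. For fixed $g+\sigma>0$, the datum $L^{-1}u_0(\cdot/L)$ generates a global regular solution for all large $L$. Its kinetic energy is that of $u_0$.

Part 1 follows from Theorem 2 by contradiction. Part 2 follows by scaling, which replaces $(g,\sigma)$ by $(L^3g,L\sigma)$.

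### Method

Fast surface waves create thin boundary layers, so one cannot expect uniform vertical regularity beyond the Lipschitz level; compare Masmoudi–Rousset [13]. We therefore work with one vertical derivative. The main new tool is a Morrey-type norm at the boundary, which replaces the bound $\nabla u\in L^1L^\infty$ and has maximal regularity uniformly in $g$ and $\sigma$.

The frequency-by-frequency Lyapunov functional is modelled on Danchin's work on compressible flow [14]. Using dispersion to obtain large global solutions follows the strategy of [14, 15]. The approximate waves are Lamb's [16].

## 2. Function spaces

Rescaling time and velocity, we take $\nu=1$. Until §6, implicit constants depend only on $N$ and $\gamma$ unless stated otherwise. The indices $i,j,k,l,r,R$ are dyadic numbers.

Fix $0\le\gamma<N-\frac32$; we take $\gamma=0$ except when proving the decay rate. In §§2–5 every Besov-type norm carries the weight

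$$w_k=1+\kappa(k+k^{-\gamma}),\qquad\kappa\ge0 .$$

All estimates are uniform in $\kappa$. The case $\kappa=0$ is called *unweighted*.

### Products

Call $(j,k,l)$ a *triangle* if its two largest entries are comparable, and put $\mathsf m=\min(j,k,l)^{d/2}$. The block $\Delta_l(f_jh_k)$ vanishes off triangles. By Bernstein's inequality, its $L^2_{x'}$ norm is $\lesssim\mathsf m\|f_j\|_{L^2_{x'}}\|h_k\|_{L^2_{x'}}$. For $s\le a\le d/2$,

$$\sum_{\rm triangles}w_ll^a\,\mathsf m\,\alpha_j\beta_k\lesssim\Big(\sum w_jj^{d/2}\alpha_j\Big)\Big(\sum w_kk^a\beta_k\Big).\tag{2.1}$$

This is immediate for $j\ll k$. For $j\gg k$, use $j^ak^{d/2}\le j^{d/2}k^a$. For $j\approx k$, use $w_l\lesssim(k/l)^\gamma w_k$ and $a+d/2>\gamma$.

In particular $B^{d/2}(\Sigma)$ is an algebra. Since $\|f_k\|_{L^\infty_zL^2_{x'}}\lesssim k^{-1/2}\|\nabla f_k\|$, we also have, on $\Omega$,

$$\|fh\|_{B^s}\lesssim\|\nabla f\|_{B^s}\|h\|_{B^s},\qquad\|f\|_\infty\lesssim\|\nabla f\|_{B^s}.\tag{2.2}$$

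### Stresses and forces

Functions on a bounded interval $I=[t_0,t_1]$ are extended by zero when computing norms. On an unbounded interval, a norm means the supremum over bounded subintervals. Set

$$[\![\phi]\!]_r=r\sum_{n\in\mathbb Z}\|\phi\|_{L^2(nr^2,(n+1)r^2)} .$$

For $r\le R$ we have

$$\|\phi\|_{L^1}\le[\![\phi]\!]_r\le[\![\phi]\!]_R\le\tfrac Rr[\![\phi]\!]_r,\qquad r\|\phi\|_{L^2}\le[\![\phi]\!]_r .$$

For $G$ on $I\times\Omega$, define

$$[G]_r=r^{-1/2}\big[\!\big[\|G\|_{L^2(z>-r)}\big]\!\big]_r,\qquad \|G\|_{\mathcal G_k}=k\big[\!\big[\|G\|\big]\!\big]_{1/k}+k^{1/2}\sup_{r\le1/k}[G]_r,$$

and $\|G\|_{\mathcal G}=\sum w_kk^s\|G_k\|_{\mathcal G_k}$. The inequalities above give $\mathcal G\subset L^2B^s\cap L^1B^{s+1}$, as well as

$$\big[\!\big[\|G\|_{L^2(z>-R)}\big]\!\big]_r\le(R/k)^{1/2}\|G\|_{\mathcal G_k}\qquad(r\le\min(R,1/k)),\tag{2.3}$$

$$\|G\|_{\mathcal G_k}\lesssim\big[\!\big[\,k\|G\|+k^{1/2}\|G\|_{L^\infty_zL^2_{x'}}\big]\!\big]_{1/k}.\tag{2.4}$$

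For a matrix field $G$, let $\langle\operatorname{Div}G,\varphi\rangle=-\int_\Omega G:\nabla\varphi$. Here $\varphi\in C_c^\infty(\overline\Omega)$ **need not vanish on $\Sigma$**, so equations written with $\operatorname{Div}$ include their natural boundary conditions. Define

$$\|F\|_{Y_k}=\inf_{F=f+\operatorname{Div}G}\big(\|f\|_{L^1L^2}+\|G\|_{\mathcal G_k}\big),\qquad\|F\|_Y=\sum w_kk^s\|F_k\|_{Y_k}.$$

Equivalently, $Y=L^1B^s+\operatorname{Div}\mathcal G$. Put $\mathfrak a(\eta)=\sum w_kk^{d/2+1}\|\eta_k\|_{L^\infty L^2}$.

**Lemma 4.** Multiplication by a component $b$ of $\nabla\bar\eta$ has norm $\lesssim\mathfrak a(\eta)$ on $L^1B^s$, on $\mathcal G$ and on $Y$.

*Proof.* The first claim is (2.2). For the second, note that $\|b_j(t,\cdot,z)\|_{L^2_{x'}}\lesssim e^{jz/2}\alpha_j$, where $\alpha_j=j\|\eta_j\|_{L^\infty L^2}$. We claim that on triangles

$$\|e^{jz/2}G\|_{\mathcal G_l}\lesssim(1+l/k)^{1/2}\|G\|_{\mathcal G_k}.$$

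For $l\le k$, use $l[\![\cdot]\!]_{1/l}\le k[\![\cdot]\!]_{1/k}$, and use $l^{1/2}[G]_r\le k[\![\|G\|]\!]_{1/k}$ when $1/k\le r\le1/l$. The case $l\approx k$ is clear. For $l\gg k$ we have $j\approx l$. The supremum term is then immediate, and (2.3) gives

$$l\big[\!\big[\|e^{jz/2}G\|\big]\!\big]_{1/l}\lesssim l\sum_{R\ge1/l}e^{-cjR}(R/k)^{1/2}\|G\|_{\mathcal G_k}\lesssim(l/k)^{1/2}\|G\|_{\mathcal G_k}.$$

This proves the claim. Applying (2.1) with $a=s$ and $a=d/2$ gives the bound on $\mathcal G$.

The same summation gives $\|e^{jz/2}G\|_{L^1L^2}\lesssim(jk)^{-1/2}\|G\|_{\mathcal G_k}$ for all $j$. Hence

$$\|\Delta_l(G_k\nabla b_j)\|_{L^1L^2}\lesssim\mathsf m\,(j^{1/2}\alpha_j)\,(k^{-1/2}\|G_k\|_{\mathcal G_k}).$$

By (2.1) with $j,k$ interchanged, $\|G\nabla b\|_{L^1B^s}\lesssim\mathfrak a(\eta)\|G\|_{\mathcal G}$. Finally, $b\operatorname{Div}G=\operatorname{Div}(bG)-G\nabla b$. The product $bF$ does not depend on the representation of $F$, because $b\varphi$ is a compactly supported $H^1$ function. ∎

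### Projections

Let $\mathbb P=I-\nabla\Delta_D^{-1}\operatorname{div}$, where $\Delta_D$ is the Dirichlet Laplacian. This is the orthogonal projection onto all divergence-free fields. At frequency $\approx k$, both $\mathbb P$ and $Q$ preserve $H^1$, so they act on functionals by duality. We have

$$(I-\mathbb P)\operatorname{Div}G=\operatorname{Div}(G_{NN}I)+f,\qquad\|f\|+\|Q\operatorname{Div}G\|\lesssim k\|G\|.\tag{2.5}$$

Indeed, $\chi=\Delta_D^{-1}\operatorname{div}\varphi$ satisfies $\partial_z^2\chi=\operatorname{div}\varphi-\Delta'\chi$, and $\|\nabla'\nabla\chi\|+\|\nabla Q\varphi\|\lesssim k\|\varphi\|$.

Thus $\mathbb P$ is bounded on $Y$. If $\Pi\in Y$ and $\mathbb P\Pi=0$, then $\Pi=\operatorname{Div}(qI)$ with $q=q_1+q_2$, where $\nabla q_1\in L^1B^s$ and $q_2\in\mathcal G$.

### The solution space

Put

$$m(k)=g+\sigma k^2,\quad\varpi_k=(k^3+m(k))^{1/2},\quad\mu_k=\frac{k^2m(k)}{\varpi_k^2},\quad\|\eta\|_{\mathcal H}=\sum w_kk^s\varpi_k\|\eta_k\|.$$

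Then $\|\eta\|_{\mathcal H}\approx\|\eta\|_{B^{d/2+1}}+\|\sqrt m\eta\|_{B^s}$. When $g=0$ this norm ignores constants, and we normalize $\eta$ by $\eta=\eta_0+\int\partial_t\eta$.

For $Z=(u,\eta,\Pi)$, write $v=\mathbb Pu$ and $\Xi=\partial_tu+\nabla m\bar\eta$. The space $X(I)$ consists of those $Z$ with $\mathbb P\Pi=0$, with $v_k,\eta_k\in C(I;L^2)$, and with finite norm

$$
\begin{aligned}
\|Z\|_X={}&\sum w_kk^s\big(\|v_k\|_{L^\infty L^2}+\varpi_k\|\eta_k\|_{L^\infty L^2}+\varpi_k\mu_k\|\eta_k\|_{L^1L^2}\big)\\
&+\|\partial_t\eta\|_{L^2B^{d/2}}+\|\nabla u\|_{\mathcal G}+\|\Xi\|_Y+\|\Pi\|_Y .
\end{aligned}
$$

Let $\eta^\flat=\sum_{m(k)\ge k^3}\eta_k$ be the oscillating part of $\eta$, and $\eta^\sharp=\eta-\eta^\flat$. Define

$$
\begin{aligned}
\mathfrak b(\eta)&=\|\sqrt m\eta\|_{L^2B^{s+1}\cap L^4B^{d/2}}+\|\sqrt m\eta^\flat\|_{L^{4/3}B^{d/2+1}}+\|m\eta^\sharp\|_{L^1B^{d/2}},\\
S'(Z)&=\mathfrak a(\eta)+\mathfrak b(\eta)+\|\partial_t\eta\|_{L^2B^{d/2}}+\|\nabla u\|_{L^2B^s\cap L^1B^{s+1}},\\
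S(Z)&=S'(Z)+\|\nabla u\|_{\mathcal G}+\|\Xi\|_Y+\|\Pi\|_Y .
\end{aligned}
$$

Then $S(Z)\lesssim\|Z\|_X$. To see this, let $\vartheta=m(k)/\varpi_k^2\le1$. Interpolation gives

$$k^{2/p}\sqrt{m(k)}\,\|\eta_k\|_{L^pL^2}\le\vartheta^{\frac12-\frac1p}\varpi_k\big(\|\eta_k\|_{L^\infty L^2}+\mu_k\|\eta_k\|_{L^1L^2}\big).$$

In the $\flat$ range $\vartheta\ge\frac12$. In the $\sharp$ range $k^{1/2}m(k)\approx\varpi_k\mu_k$.

The seminorm $S$ omits the $L^\infty B^s$ norms of $v$ and $\sqrt m\eta$. This is what will allow large data.

Finally, put $\mathcal V=L^2B^{d/2}\cap L^1B^{d/2+1}$ on $\Sigma$. The trace inequality gives $\|u|_\Sigma\|_{\mathcal V}\lesssim S'(Z)$.

## 3. Maximal regularity, uniformly in $g$ and $\sigma$

For a vector field $V$ on $I\times\Sigma$, let

$$\mathcal L_VZ=\big(\Xi-\operatorname{Div}\mathbb Du+\Pi,\ \ \operatorname{div}u,\ \ \partial_t\eta+V\cdot\nabla\eta-u_N|_\Sigma\big).$$

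Set $\mathcal T\rho=\partial_z\Delta_D^{-1}\rho|_\Sigma=\int_{-\infty}^0e^{z|D|}\rho\,dz$, and

$$\|(F,\rho,h)\|_{\mathcal Y}=\|F\|_Y+\|\rho\|_{\mathcal G}+\|\partial_t\nabla\Delta_D^{-1}\rho\|_Y+\|\sqrt m\,\mathcal T\rho\|_{L^1B^s}+\|h\|_{L^1\mathcal H\cap L^2B^{d/2}} .$$

**Proposition 5.** There is $\varepsilon_1>0$ such that, if $\|V\|_{\mathcal V}\le\varepsilon_1$ and $\operatorname{div}v_0=0$, the problem $\mathcal L_VZ=(F,\rho,h)$, $(v,\eta)(t_0)=(v_0,\eta_0)$ has a unique solution in $X(I)$, and

$$\|Z\|_X\lesssim\|v_0\|_{B^s}+\|\eta_0\|_{\mathcal H}+\|(F,\rho,h)\|_{\mathcal Y}.$$

The constants do not depend on $g$, $\sigma$ or $I$.

We need three lemmas.

**Lemma 6.** Let $0\le\mu\le k^2$. Suppose that nonnegative functions satisfy $(y^2)'+c(\mu y^2+\delta^2)\le\phi_1y+\phi_2^2$. Put $A=y(t_0)+\|\phi_1\|_{L^1}+k[\![\phi_2]\!]_{1/k}$. Then $\sup y+\mu\|y\|_{L^1}\lesssim A$. If $\mu\ge k^2/2$, then also $k[\![\delta]\!]_{1/k}\lesssim A$.

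*Proof.* An inequality $(Y^2)'\le\phi_1Y+\phi_2^2$ implies $\sup Y\le Y(t_0)+\|\phi_1\|_{L^1}+\|\phi_2\|_{L^2}$. Apply this to $e^{c\mu t/2}y$. With $I_n=(nk^{-2},(n+1)k^{-2})$, we get

$$y(t)\lesssim e^{-c\mu(t-t_0)/2}y(t_0)+\sum_{n\le k^2t}e^{-c\mu(t-nk^{-2})/2}\big(\|\phi_1\|_{L^1(I_n)}+\|\phi_2\|_{L^2(I_n)}\big).$$

This gives the first claim. If $\mu\ge k^2/2$, it also gives $\sum_n\sup_{I_n}y\lesssim A$. Integrating the differential inequality over each $I_n$ then gives the second claim. ∎

**Lemma 7.** Let $W$ be the energy solution of

$$\partial_tW+k^2W-\partial_z(\partial_zW+H)=f\ \text{ in }\Omega,\qquad\partial_zW+H=0\ \text{ on }\Sigma .$$

Then, for $r\le1/k$,

$$k^{1/2}[\partial_zW]_r\lesssim\|W(t_0)\|+\|f\|_{L^1L^2}+\|H\|_{\mathcal G_k}.$$

*Proof.* View the functions as $L^2_{x'}$-valued, and write $|\cdot|$ for that norm. Extend $W,f$ evenly and $H$ oddly in $z$. The solution is given by the kernel $K_t(z)=(4\pi t)^{-1/2}e^{-k^2t-z^2/4t}$. With $I_n=(nr^2,(n+1)r^2)$,

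$$[G]_r=r^{1/2}\sum_n\|G\|_{L^2(I_n\times\{z>-r\})},$$

and the $n$-th summand contributes at most $r^2\sup_{I_n\times(-r,0)}|G|$.

*Initial data and $f$.* Consider the free solution started from $W_0$ at any time. By the energy inequality, the first two intervals contribute $\lesssim r^{1/2}\|W_0\|$. Since $|\partial_zK_t*W_0|\lesssim t^{-3/4}e^{-k^2t}\|W_0\|$, the others contribute $\lesssim k^{-1/2}\|W_0\|$. Minkowski's inequality then handles $f$.

*The part of $H$ in $|z|<2r$.* Let $H^{(n)}$ be its restriction to $t\in I_n$. By the energy inequality, it contributes $\lesssim r^{1/2}\|H^{(n)}\|_{L^2L^2}$ on $I_n\cup I_{n+1}$. On $I_{n+q}$ with $q\ge2$, the bound $|K_t''|\lesssim t^{-3/2}$ gives a contribution $\lesssim q^{-3/2}r^{1/2}\|H^{(n)}\|_{L^2L^2}$. Summing and using (2.3), we obtain

$$r^{-1/2}\big[\!\big[\|H\|_{L^2(z>-2r)}\big]\!\big]_r\lesssim k^{-1/2}\|H\|_{\mathcal G_k}.$$

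*The remaining part of $H$.* For $|z|<r$ and $y<-2r$, oddness produces the kernel

$$|K_t''(z-y)-K_t''(z+y)|\lesssim r(t+y^2)^{-2}.$$

By Minkowski's inequality, Cauchy–Schwarz and (2.3), the contribution is bounded by a constant times

$$\int_{y<-2r}\frac r{y^2}\int|H(t,y)|\,dt\,dy\lesssim\sum_{R\ge2r}\frac r{R^2}R^{1/2}\Big(\frac Rk\Big)^{1/2}\|H\|_{\mathcal G_k}\lesssim k^{-1/2}\|H\|_{\mathcal G_k}.\qquad∎$$

Let $P_k$ be the sharp Fourier projection onto $k/4\le|\xi|\le4k$.

**Lemma 8.** Let $\|V\|_{\mathcal V}\le1$, let all data lie in the range of $P_k$, and replace $V\cdot\nabla\eta$ by $P_k(V\cdot\nabla\eta)$. Put $\theta=\Delta_D^{-1}\rho$ and

$$A=\|v_0\|+\varpi_k\|\eta_0\|+\|(F,\partial_t\nabla\theta)\|_{Y_k}+\|\rho\|_{\mathcal G_k}+\|\sqrt m\,\mathcal T\rho\|_{L^1L^2}+\varpi_k\|h\|_{L^1L^2}.$$

Then the problem has a unique energy solution in the range of $P_k$, and

$$\|v\|_{L^\infty L^2}+\varpi_k\|\eta\|_{L^\infty L^2}+\varpi_k\mu_k\|\eta\|_{L^1L^2}+\|\nabla u\|_{\mathcal G_k}+\|(\Xi,\Pi)\|_{Y_k}\lesssim A .$$

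*Proof.* **Step 1: reduction.** Write $u=v+\nabla\theta$, and take a nearly optimal representation $F=f+\operatorname{Div}G$. We have $\|\nabla^2\theta\|+k^{1/2}\|\mathcal T\rho\|\lesssim\|\rho\|$. The momentum equation is equivalent to

$$\partial_tv+\nabla m\bar\eta=\mathbb P(F+\operatorname{Div}\mathbb Du),\qquad\Pi=(I-\mathbb P)(F+\operatorname{Div}\mathbb Du)-\partial_t\nabla\theta.\tag{3.1}$$

Put $\tilde G=G+2\nabla^2\theta$ and $\tilde h=h+\mathcal T\rho$. For divergence-free $\varphi$, the system reads

$$
\begin{gathered}
(\partial_tv,\varphi)+(\mathbb Dv,\nabla\varphi)+(m\eta,\varphi_N)_\Sigma=(f,\varphi)-(\tilde G,\nabla\varphi),\\
\partial_t\eta=v_N+\tilde h-P_k(V\cdot\nabla\eta).
\end{gathered}\tag{3.2}
$$

We use Korn's inequality $\|\nabla v\|\lesssim\|\mathbb Dv\|$, the bound $k\|v\|\lesssim\|\nabla v\|$, and the bound $\|v_N|_\Sigma\|\lesssim k^{1/2}\|v\|$, which follows from $\operatorname{div}v=0$. The transport operator is bounded, with norm $\lesssim k\|V\|_\infty\in L^2(I)$. Galerkin's method therefore gives a unique energy solution.

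**Step 2: a Lyapunov functional.** Let $\mathsf B\eta=\bar\eta e_N-z\nabla\bar\eta$. This field is divergence-free, has normal trace $\eta$, and satisfies $\mathbb D\mathsf B\eta=-2z\nabla^2\bar\eta$. Two integrations by parts give

$$(\mathbb Dv,\nabla\mathsf B\eta)=2(|D|\eta,v_N)_\Sigma .$$

Also $k\|\mathsf B\eta\|+\|\nabla\mathsf B\eta\|\lesssim k^{1/2}\|\eta\|$. For a small fixed $\epsilon$, set

$$E=\tfrac12\|v\|^2+\tfrac12\|\sqrt m\eta\|^2+\epsilon k^2E_1,\qquad E_1=(v,\mathsf B\eta)+\||D|^{1/2}\eta\|^2 .$$

Then $E\approx\|v\|^2+\varpi_k^2\|\eta\|^2$. Testing (3.2) with $\mathsf B\eta$ gives

$$E_1'+\|\sqrt m\eta\|^2=(f,\mathsf B\eta)-(\tilde G,\nabla\mathsf B\eta)+(v,\mathsf B\partial_t\eta)+2(|D|\eta,\tilde h-V\cdot\nabla\eta).$$

Integration by parts, together with the usual kernel bound for the commutator of $V$ with a smoothly localized $|D|^{1/2}$, gives

$$|(m\eta,V\cdot\nabla\eta)|+k^2|(|D|\eta,V\cdot\nabla\eta)|\lesssim\|\nabla V\|_\infty E .$$

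Moreover,

$$k^2|(v,\mathsf B\partial_t\eta)|\lesssim k^2\|v\|^2+\|V\|_\infty^2E+k^{3/2}\|\tilde h\|\sqrt E .$$

Add the identity obtained by testing with $v$. For small $\epsilon$, the term $\epsilon k^2\|v\|^2$ is absorbed. Since $\|\nabla v\|^2+k^2\|\sqrt m\eta\|^2\gtrsim\mu_kE$, we obtain

$$E'+c(\|\nabla v\|^2+\mu_kE)\le C(\|\nabla V\|_\infty+\|V\|_\infty^2)E+C\big(\|f\|+k\|\tilde G\|+\varpi_k\|\tilde h\|\big)\sqrt E+C\|\tilde G\|^2 .$$

A bounded integrating factor removes the first term on the right. Lemma 6 then gives the first three bounds of the lemma. If $m(k)\ge k^3$, it also gives

$$k\big[\!\big[\|\nabla u\|\big]\!\big]_{1/k}\lesssim A.\tag{3.3}$$

If $m(k)<k^3$, we have just shown that $k^{1/2}m(k)\|\eta\|_{L^1L^2}\lesssim A$. Then (3.3) follows from Lemma 6 with $\mu=k^2$, applied to

$$(\|v\|^2)'+c\|\nabla v\|^2\le C\big(\|f\|+k^{1/2}m(k)\|\eta\|\big)\|v\|+C\|\tilde G\|^2 .$$

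**Step 3: the Morrey bound.** By (2.4), (3.3) and the trace inequality, the fields $\nabla'u$, $\nabla'\nabla\theta$ and $\nabla Qv$ have $\mathcal G_k$ norm $\lesssim A$. So does $\partial_zu_N=\rho-\operatorname{div}'u'$. It remains to bound $\partial_zW$, where $W=((I-Q)v)'$.

By (2.5), the first equation in (3.1) is

$$\partial_tv+\nabla m\bar\eta=\tilde f+\operatorname{Div}T,\qquad T=\mathbb Du+G-(G_{NN}+2\partial_zu_N)I,$$

with $\|\tilde f\|_{L^1L^2}+k\|T\|_{L^1L^2}\lesssim A$. Apply $I-Q$, which annihilates $\nabla m\bar\eta$, and take horizontal components.

The terms $Q\operatorname{Div}T$, $\nabla'T$ and $k^2W$ are $O(A)$ in $L^1L^2$. Hence $W$ solves the equation of Lemma 7, with forcing of size $O(A)$ and with

$$H_a=\partial_z(Qv+\nabla\theta)_a+\partial_au_N+G_{aN}\qquad(a<N).$$

We have already shown that $\|H\|_{\mathcal G_k}\lesssim A$. Thus $\|\nabla u\|_{\mathcal G_k}\lesssim A$. The bounds on $\Pi$ and $\Xi$ follow from (3.1). ∎

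*Proof of Proposition 5.* Let $\tilde\Delta_k=\Delta_{k/2}+\Delta_k+\Delta_{2k}$. If $\zeta^{(i)}$ has frequency $\approx i$ and $\mathsf D\in\{\Delta_k,\tilde\Delta_k\}$, then

$$\|\Delta_l[\mathsf D,V_j]\cdot\nabla\zeta^{(i)}\|\lesssim\min(i,j,l)^{d/2}\min(i,j)\|V_j\|\|\zeta^{(i)}\|.$$

This is Bernstein's inequality for $j\gtrsim i$, and the commutator kernel bound for $j\ll i$. Note that $\varpi_l$ increases and $l^{-3/2}\varpi_l$ does not. The three cases in the proof of (2.1) therefore give

$$\sum_{\rm triangles}w_ll^s\varpi_l\min(i,j,l)^{d/2}\min(i,j)\|V_j\|\|\zeta^{(i)}\|\lesssim\|V\|_{B^{d/2+1}}\sum w_ii^s\varpi_i\|\zeta^{(i)}\|.\tag{3.4}$$

Let $Z^{(k)}$ be the solution of Lemma 8 for the $k$-th block of the data, and put $Z=\sum\tilde\Delta_kZ^{(k)}$. It has the right initial data and satisfies the required estimate, with $\partial_t\eta$ bounded through the equation. It solves the problem up to the error

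$$\sum_k[V,\tilde\Delta_k]\cdot\nabla\eta^{(k)}$$

in the third equation. By (3.4) and the algebra property, the norm of this error in $L^1\mathcal H\cap L^2B^{d/2}$ is at most $C\varepsilon_1$ times the norm of the data. A Neumann series removes it.

For uniqueness, let $Z$ have zero data. Then $\Delta_kZ$ solves the problem of Lemma 8 with $h=-P_k[\Delta_k,V]\cdot\nabla\eta$. By (3.4), $\|Z\|_X\lesssim\varepsilon_1\|Z\|_X$, so $Z=0$. ∎

## 4. The nonlinear terms

Write the mean curvature as $\Delta\eta-\mathcal C$, where $\mathcal C=\sum c_{ab}(\nabla\eta)\partial_a\partial_b\eta$. The coefficients $c_{ab}$ are analytic and vanish to second order at $0$. Set

$$p=q+m\bar\eta+\sigma\bar{\mathcal C},\quad\Pi=\operatorname{Div}(qI),\quad V=u'|_\Sigma,\quad\mathbb D^\Phi u=J^{-1}\big(\nabla u\,M+(\nabla u\,M)^T\big).$$

The physical gradient is $J^{-1}M^T\nabla$, and $\varphi\cdot n\,dS=(M\varphi)_N\,dx'$. The weak form of (1.1) therefore becomes

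$$
\begin{gathered}
J\partial_tu+(Mu-\partial_t\bar\eta\,e_N)\cdot\nabla u-\operatorname{Div}(\mathbb D^\Phi u\,M^T)+M^T(\Pi+\nabla m\bar\eta+\sigma\nabla\bar{\mathcal C})=0,\\
\operatorname{div}(Mu)=0,\qquad\partial_t\eta+V\cdot\nabla\eta=u_N|_\Sigma .
\end{gathered}\tag{4.1}
$$

This is $\mathcal L_VZ=\mathcal N(Z):=(F,\rho,0)$, where

$$
\begin{aligned}
F={}&-(J-1)\Xi-(M^T-I)\Pi+\operatorname{Div}(\mathbb D^\Phi u\,M^T-\mathbb Du)\\
&-(Mu-\partial_t\bar\eta\,e_N)\cdot\nabla u+(J-M^T)\nabla m\bar\eta-\sigma M^T\nabla\bar{\mathcal C},\\
\rho={}&-\operatorname{div}((M-I)u)=\nabla\bar\eta\cdot\partial_zu-\partial_z\bar\eta\operatorname{div}u .
\end{aligned}
$$

By the Leibniz rule, justified by mollifying in time,

$$\partial_t\nabla\Delta_D^{-1}\rho=-(I-\mathbb P)\big[(\partial_tM)u+(M-I)\Xi-(M-I)\nabla m\bar\eta\big].\tag{4.2}$$

**Lemma 9.** If $S'(Z_1)+S(Z_2)$ is sufficiently small, then

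$$\|\mathcal N(Z_1)-\mathcal N(Z_2)\|_{\mathcal Y}\lesssim\big(S'(Z_1)+S(Z_2)\big)\,S(Z_1-Z_2).\tag{4.3}$$

For any $V$ and $\eta$,

$$\|V\cdot\nabla\eta\|_{L^1\mathcal H\cap L^2B^{d/2}}\lesssim\|V\|_{\mathcal V}\big(\mathfrak a(\eta)+\mathfrak b(\eta)\big)+\int_I\|V\|_{B^{d/2}}\|\eta\|_{B^{d/2+2}}\,dt.\tag{4.4}$$

*Proof.* Expand $J^{-1}$ and $c_{ab}$ in power series, so that $\mathcal N=\sum_{n\ge2}\mathcal N_n$ with $\mathcal N_n$ multilinear. By telescoping, (4.3) follows from

$$\|\mathcal N_n(Z_1,\dots,Z_n)\|_{\mathcal Y}\le C^nS(Z_1)S'(Z_2)\,\mathfrak a(\eta_3)\cdots\mathfrak a(\eta_n).$$

Lemma 4 handles the first line of $F$, the norm $\|\rho\|_{\mathcal G}$, the middle term of (4.2), and every additional factor $\nabla\bar\eta$. Four types of terms remain.

*(a) Convective terms.* The products $u\cdot\nabla u$, $\partial_t\bar\eta\,\partial_zu$ and $(\partial_tM)u$ are bounded in $L^1B^s$ by (2.2), since $\nabla u$ and $\nabla\partial_t\bar\eta$ lie in $L^2B^s$.

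*(b) The product $\nabla\bar\eta\otimes\nabla m\bar\zeta$.* The part $\zeta^\sharp$ contributes $\mathfrak a(\eta)\mathfrak b(\zeta)$. For $\zeta^\flat$, integration in $z$ gives

$$
\begin{aligned}
\|\Delta_l(\nabla\bar\eta_j\otimes\nabla m\bar\zeta_k)\|&\lesssim\mathsf m\,(j+k)^{-1/2}jk\,m(k)\|\eta_j\|\|\zeta_k\|\\
&\lesssim\mathsf m\,\big(g\,j^{1/2}k+\sigma jk^{5/2}\big)\|\eta_j\|\|\zeta_k\|.
\end{aligned}
$$

By (2.1), the $B^s$ norm is bounded by a constant times

$$\|\sqrt m\eta\|_{B^{s+1}}\|\sqrt m\zeta\|_{B^{s+1}}+\|\sqrt m\eta\|_{B^{d/2}}\|\sqrt m\zeta^\flat\|_{B^{d/2+1}} .$$

Its time integral is $\lesssim\mathfrak b(\eta)\mathfrak b(\zeta)$.

*(c) Curvature.* We have $\|\nabla\bar{\mathcal C}\|_{B^s}\approx\|\mathcal C\|_{B^{d/2}}$. Splitting $\zeta=\zeta^\sharp+\zeta^\flat$ and using the algebra property,

$$\|\sigma\nabla\eta\otimes\nabla^2\zeta\|_{L^1B^{d/2}}\lesssim(\mathfrak a(\eta)+\mathfrak b(\eta))\,\mathfrak b(\zeta).$$

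Each further factor $\nabla\eta$ costs $C\mathfrak a(\eta)$.

*(d) The term $\sqrt m\,\mathcal T\rho$.* Put $\beta_k=k^{-1/2}\|\nabla u_k\|$. On triangles $j+l\gtrsim k$, so Cauchy–Schwarz in $z$ gives

$$\|\Delta_l\mathcal T(\nabla\bar\eta_j\otimes\nabla u_k)\|\lesssim\mathsf m\,j\|\eta_j\|\,\beta_k .$$

Using $\sqrt{m(l)}\lesssim\sqrt{m(j)}+\sqrt\sigma\,k$ and (2.1), we get

$$\|\sqrt m\,\mathcal T\rho\|_{B^s}\lesssim\|\sqrt m\eta\|_{B^{s+1}}\sum w_kk^{d/2}\beta_k+\|\sqrt m\eta\|_{B^{d/2}}\sum w_kk^{s+1}\beta_k .$$

The first sum is in $L^2_t$, and the second is in $L^{4/3}_t$ by interpolation. This proves (4.3).

Argument (d), with $\beta_k=\|V_k\|$, also bounds $\|\sqrt m(V\cdot\nabla\eta)\|_{L^1B^s}$. The rest of (4.4) follows from the algebra property and the Leibniz rule. ∎

## 5. Construction of solutions

**Proposition 10.** There are $\varepsilon_0,C_1>0$ with the following property. Let $I=[t_0,t_1]$ or $[t_0,\infty)$. Let $Z^a\in X(I)$ have horizontal spectrum in a compact subset of $\mathbb R^d\setminus\{0\}$. Let $(v_0,\eta_0)$ have finite $B^s\times\mathcal H$ norm for $\kappa>0$, with $\operatorname{div}v_0=0$. Put $\mathcal R=\mathcal L_{V^a}Z^a-\mathcal N(Z^a)$. Assume that, in unweighted norms,

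$$S(Z^a)+\|\eta^a\|_{L^2B^{d/2+2}}\le\varepsilon_0,\qquad\|\mathcal R\|_{\mathcal Y}+\|v_0-v^a(t_0)\|_{B^s}+\|\eta_0-\eta^a(t_0)\|_{\mathcal H}\le\delta,$$

where $0<\delta\le\varepsilon_0$. Then (4.1) has a solution on $I$ with $(v,\eta)(t_0)=(v_0,\eta_0)$ and $\|Z-Z^a\|_X\le C_1\delta$. Its $X$ norm is also finite for $\kappa>0$.

*Proof.* Choose $\kappa>0$ so small that the hypotheses hold in weighted norms, with $2\varepsilon_0$ and $2\delta$. Put $Z^0=Z^a$. By Proposition 5, define $Z^{n+1}$ by $\mathcal L_{V^n}Z^{n+1}=\mathcal N(Z^n)$ with the given initial data. Then

$$\mathcal L_{V^n}(Z^{n+1}-Z^a)=\mathcal N(Z^n)-\mathcal N(Z^a)-\mathcal R-\big(0,0,(V^n-V^a)\cdot\nabla\eta^a\big).$$

By Lemma 9, the weighted norms $e_n=\|Z^n-Z^a\|_X$ satisfy

$$e_{n+1}\le C\delta+C(\varepsilon_0+e_n)e_n .$$

Hence $e_n\le C_1\delta$ for small $\varepsilon_0$. In particular, the $\eta^n$ are bounded in unweighted $L^\infty B^{d/2+2}$, say by $K$.

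Now let $x_n(T)$ be the unweighted norm of $Z^{n+1}-Z^n$ in $X([t_0,T])$. Subtracting consecutive equations and using Lemma 9 gives

$$x_n(T)\le\tfrac14x_{n-1}(T)+CK\int_{t_0}^T\|V^n-V^{n-1}\|_{B^{d/2}}\,dt\le\tfrac12x_{n-1}(T)+C_{K,T}\,x_{n-1}(T-T_*).$$

Here $T_*=cK^{-2}$, and we split the integral at $T-T_*$ and used Cauchy–Schwarz. The last term is absent if $T\le t_0+T_*$.

Induction on $T$, in steps of $T_*$, gives $\sum_nx_n(T)<\infty$ for every $T$. The limit solves (4.1), and Fatou's lemma preserves the weighted bound. ∎

The following three facts apply to these solutions and to finite concatenations of them.

**Continuity of $u$.** The divergence constraint says that $u=v+\mathcal Ku$, where

$$\mathcal Ku=-(I-\mathbb P)((M-I)u)=\nabla\Delta_D^{-1}\rho .$$

By (2.2), $\mathcal K$ has norm $\lesssim\|\eta\|_{B^{d/2+1}}$, both for $\|\cdot\|_{B^s}$ and for $\|\nabla\cdot\|_{B^s}$. Therefore $u=\sum_{n\ge0}\mathcal K^nv\in C(I;B^s)$ and $\|u\|_{B^s}\approx\|v\|_{B^s}$. For admissible data and $v_0=\mathbb Pu_0$, this also gives $u(t_0)=u_0$.

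**Uniqueness.** Let $Z_2$ be a constructed solution and $Z_1$ any solution. On an interval $[t,t']$ of length at most $T_*$ on which $S'(Z_1)+S(Z_2)$ is small, the same subtraction gives

$$\|Z_1-Z_2\|_{X([t,t'])}\lesssim\|(v_1-v_2)(t)\|_{B^s}+\|(\eta_1-\eta_2)(t)\|_{\mathcal H}.\tag{5.1}$$

As $t'\downarrow t$, dominated convergence gives $S'(Z_1)\to\|\eta_1(t)\|_{B^{d/2+1}}$. Thus solutions that agree at time $t$ agree slightly beyond it, and hence for all time.

**Regularity.** Constants in this paragraph may depend on the solution and on $g,\sigma$. The bounds on $\eta$ in $L^\infty B^{d/2+2}$ and on $u$ in $L^2L^\infty$ are already known.

Locally in time, $\partial_tv=\mathbb P\Xi-\nabla m\bar\eta\in Y$. Also $\partial_t\eta\in L^1_{\rm loc}\mathcal H$, by (4.4) and $u|_\Sigma\in L^1_{\rm loc}(B^s\cap B^{d/2+1})$.

On a short interval $[a,b]$, put $\delta_\tau Z=Z(\cdot+\tau)-Z$ and $x(t)=\|\delta_\tau Z\|_{X([t,b])}$. Time translation changes $[\![\cdot]\!]_r$ by at most a factor $2$, so

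$$\|\delta_\tau v\|_Y+\|\delta_\tau\eta\|_{L^1\mathcal H}\lesssim\tau .$$

Pairing $\delta_\tau v_k$ with itself and summing over $k$ gives $\|\delta_\tau v\|_{L^2([t',b];B^s)}\lesssim(\tau x(t'))^{1/2}$. Since $x$ is nonincreasing, averaging (5.1) over initial times in $[t',t]$ yields

$$x(t)\le\tfrac14x(t')+\frac{C\tau}{t-t'} .$$

Iterating along the times $a+2^{-n}(t-a)$ gives $x(t)\lesssim\tau/(t-a)$. Hence $u=\sum\mathcal K^nv$ is locally Lipschitz in $t>0$, with values in $B^s\subset L^2_{\rm loc}(\overline\Omega)$.

The weighted bound shows that $\nabla\bar\eta$ is Lipschitz in space, and that $\nabla'\nabla u$ and $\nabla'q$ lie in $L^1_{\rm loc}L^2_{\rm loc}$. By (4.1), so does $\partial_z(Te_N)$, where $T=(\mathbb D^\Phi u-qI)M^T$.

The definition of $Te_N$ and the divergence constraint form a linear algebraic system for $(\partial_zu,q)$ in terms of $Te_N$ and $\nabla'u$. Its coefficients are Lipschitz and close to those of the invertible flat system. Hence $\nabla^2u,\nabla q\in L^1_{\rm loc}L^2_{\rm loc}$, and the solution is regular.

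### Proof of Theorem 1

Apply Proposition 10 with $Z^a=0$ on $[0,\infty)$. With the three facts above, this gives existence, uniqueness, regularity and the bound on $\mathcal E$. Restarting at time $t'$ gives $\mathcal E(t)\lesssim\mathcal E(t')$ for $t\ge t'$.

Let $g+\sigma>0$, so that $\mu_k>0$. By the $X$ bound, each of $\|v_k\|^2$ and $\|\eta_k\|^2$ is integrable on $\mathbb R_+$ and has an integrable derivative. Each therefore tends to zero, and $\mathcal E(t)\to0$ by dominated convergence.

For the rate, use the weight with the given $\gamma$, and put $p=2/\gamma>1$. Since $\mu_k^{-1}=k^{-2}+k/m(k)$, we have

$$\mu_k^{-1/p}\le C_{g,\sigma}(k^{-\gamma}+k).$$

Interpolating the $L^\infty_t$ and $L^1_t$ bounds for each block, the weighted $X$ bound gives $\mathcal E\in L^p(\mathbb R_+)$. Thus $t\,\mathcal E(t)^p\lesssim\int_0^t\mathcal E^p\le C$. ∎

## 6. Large data: proof of Theorem 2

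All norms are now unweighted. Put $\Lambda=(g_n+\sigma_n)^{1/2}$. We usually omit $n$, and $o(1)$ refers to $n\to\infty$. Note that $\operatorname{div}u_0=0$, because $(I-\mathbb P)u_0^n=\mathcal Ku_0^n\to0$.

We extend vector fields to $\mathbb R^N$ with even horizontal components and odd vertical component. Under this extension, $\mathbb P-Q$ becomes the Leray projector.

### Step 1. The limit flow satisfies $U\cdot\nabla U\in L^1(\mathbb R_+;B^s)$

Put $\beta_k=k^s\|\nabla U_k\|$ and $\alpha_j=j^s\|U_j\|_{L^\infty_zL^2_{x'}}$. By (H) and $\alpha_j^2\lesssim j^s\|U_j\|\beta_j$, we have $\|\beta\|_{\ell^2}\in L^2_t$ and $\|\alpha\|_{\ell^2}\in L^4_t$.

Split $U\cdot\nabla U=\sum U_j\cdot\nabla U_k=f^1+f^2$, according as $j\ge k/16$ or $j<k/16$. Bernstein's inequality gives

$$\|f^1\|_{B^s}\lesssim\sum_{j\ge k/16}(k/j)^{1/2}\beta_j\beta_k\in L^1_t,\qquad\|f^2\|_{B^{s-1/2}}\lesssim\sum_{j<k/16}(j/k)^{1/2}\alpha_j\beta_k\in L^{4/3}_t .$$

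In Duhamel's formula, the datum and $f^1$ contribute to $\nabla U$ an element of $L^2B^s$, by the energy inequality. So does $f^2$, by the bound $\|\nabla e^{t\Delta}f^2\|_{B^s}\lesssim t^{-3/4}\|f^2\|_{B^{s-1/2}}$ and the Hardy–Littlewood–Sobolev inequality. The claim now follows from (2.2).

### Step 2. Approximate solutions

Consider triples $\mathbf d=(v_0,\zeta,f)\in B^s\times B^s\times L^1(\mathbb R_+;B^s)$ with $\operatorname{div}v_0=0$. Let $U[\mathbf d]$ solve the reflected heat equation with datum $(I-Q)v_0$ and force $(\mathbb P-Q)f$. Then

$$\|U[\mathbf d]\|_{L^\infty B^s}+\|\nabla U[\mathbf d]\|_{L^2B^s}\lesssim\|\mathbf d\|.\tag{6.1}$$

By Step 1, the flow in (H) is $U[\mathbf d_*]$, where $\mathbf d_*=(u_0,\zeta_0,-U\cdot\nabla U)$.

Write $Qv_0=\nabla\bar\psi_0$ and $Qf=\nabla\bar\pi$. Call $\mathbf d$ *nice* if:

* its horizontal spectrum lies in a compact annulus, and $\hat\psi_0,\hat\zeta$ are smooth;
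* $f\in C_c^\infty((0,\infty);L^2)$;
* after reflection, $(I-Q)v_0\in H^\infty$ and $(\mathbb P-Q)f\in C_c^\infty((0,\infty);H^\infty)$.

Nice triples are dense. Fix one, and in Steps 2 and 3 write $U=U[\mathbf d]$. Constants may depend on $\mathbf d$, but not on $n$. On the annulus, $\omega=(|\xi|m)^{1/2}\approx\Lambda$. Set

$$\lambda_\pm=\pm i\omega-2|\xi|^2,\quad B_\pm=(\lambda_\pm+|\xi|^2)^{1/2},\quad b_\pm=\frac{2|\xi|^2}{\pm i\omega},\quad c_\pm=\tfrac12\big(|\xi|\hat\psi_0\pm i|\xi|^{1/2}\hat\zeta\big),$$

where $\operatorname{Re}B_\pm\approx|B_\pm|\approx\Lambda^{1/2}$. Define real-valued fields by

$$
\begin{gathered}
\hat W=\sum_\pm c_\pm e^{\lambda_\pm t}\Big[\Big(\frac{i\xi}{|\xi|},1\Big)e^{|\xi|z}-b_\pm\Big(\frac{i\xi B_\pm}{|\xi|^2},1\Big)e^{B_\pm z}\Big],\\
\hat\eta^W=\sum_\pm\frac{c_\pm e^{\lambda_\pm t}}{\pm i\omega},\qquad\hat q^W=\sum_\pm2|\xi|c_\pm e^{\lambda_\pm t+|\xi|z}.
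\end{gathered}
$$

Direct substitution gives $\operatorname{div}W=0$ and $\partial_tW-\Delta W+\nabla(q^W+m\bar\eta^W)=0$ in $\Omega$. On $\Sigma$ it gives $\partial_t\eta^W=W_N$ and

$$(\mathbb DW-q^WI)e_N=\tau^We_N,\qquad\hat\tau^W=-2\sum_\pm b_\pm B_\pm c_\pm e^{\lambda_\pm t}=O(\Lambda^{-1/2}e^{-ct}).$$

Similarly $(\mathbb DU)e_N=\tau^Ue_N$ on $\Sigma$, with $\tau^U=2\partial_zU_N|_\Sigma$. Define $Z^a[\mathbf d]$, which is linear in $\mathbf d$, by

$$u^a=U+W,\qquad\eta^a=\eta^W+m^{-1}(\pi-\tau^U),\qquad\Pi^a=(I-\mathbb P)f+\operatorname{Div}\big((q^W+\bar\tau^W+\bar\tau^U)I\big).$$

The identity $\int_\Sigma\tau\varphi_N=\langle\nabla\bar\tau-\operatorname{Div}(\bar\tau I),\varphi\rangle$ gives

$$\mathcal L_0Z^a=\big(f+\nabla\bar\tau^W,\ 0,\ m^{-1}\partial_t(\pi-\tau^U)\big)=(f,0,0)+o(1)\quad\text{in }\mathcal Y.\tag{6.2}$$

Moreover $u^a(0)=v_0+o(1)$ and $\sqrt m\eta^a(0)=\zeta+o(1)$ in $B^s$, and

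$$\mathfrak a(\eta^a)+\|\eta^a\|_{L^2B^{d/2+2}}=O(\Lambda^{-1}).\tag{6.3}$$

Proposition 5 therefore gives a constant $C_0$, depending only on $N$, such that

$$\limsup_n\|Z^a[\mathbf d]\|_{X(\mathbb R_+)}\le C_0\|\mathbf d\|.\tag{6.4}$$

The gradient of the boundary-layer part of $W$ is $O(e^{-ct})$ in $L^\infty_zL^2_{x'}$ and $O(\Lambda^{-1/4}e^{-ct})$ in $L^2$. So $\nabla u^a$ and $q^W+\bar\tau^W+\bar\tau^U$ are $O(e^{-ct})$ in $L^2\cap L^\infty_zL^2_{x'}$. Also $\sqrt m\eta^a$ and $\partial_t\eta^a$ are $O(e^{-ct})$ in $L^2$, and $(\eta^a)^\sharp=0$ for large $n$. Using (2.4), (6.3), and (6.2) for $\Xi^a$, we conclude:

**(P)** For each $\varepsilon>0$ there is a finite partition of $\mathbb R_+$, independent of $n$, such that $S(Z^a[\mathbf d])\le\varepsilon$ on each interval for all large $n$.

### Step 3. The waves do not interact in the limit

We claim that

$$\mathcal L_{V^a}Z^a-\mathcal N(Z^a)=(f+U\cdot\nabla U,0,0)+o(1)\quad\text{in }\mathcal Y.\tag{6.5}$$

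By (6.3) and (6.4), we may discard every term whose bound in Lemma 9 contains a factor from (6.3). This includes the curvature term, which is cubic. What remains is to show that the following tend to zero in $L^1B^s$:

$$W\cdot\nabla u^a,\quad U\cdot\nabla W,\quad\partial_t\bar\eta^a\,\partial_zu^a,\quad\nabla\partial_t\bar\eta^a\otimes u^a,\quad\nabla\bar\eta^a\otimes\nabla m\bar\eta^a,\quad\sqrt m\,\mathcal T\rho^a,\quad\sqrt m(V^a\cdot\nabla\eta^a).$$

These terms have bounded spectrum, on which $\sqrt m\lesssim\Lambda$. Each is therefore built from products $P_1P_2$, on $\Omega$ or on $\Sigma$, in which both factors are $O(e^{-ct})$ in $L^2\cap L^\infty$ and

$$P_1\in\{W,\ \nabla W,\ \partial_t\bar\eta^a,\ \nabla\partial_t\bar\eta^a,\ \Lambda\nabla\bar\eta^a\}.$$

Up to $o(1)$ in $L^2$, each $P_1$ is a sum of integrals

$$\int e^{ix'\cdot\xi\pm it\omega}e^{|\xi|z}\chi_n(t,\xi)\,d\xi,$$

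where $\chi_n(t,\cdot)$ is supported in the annulus and bounded in $C^1$.

As a function of $r=|\xi|$, we have $(\omega/\Lambda)^2=\alpha r+\beta r^3$ with $\alpha,\beta\ge0$ and $\alpha+\beta=1$. The derivatives $\omega''$ and $\omega'''$ cannot vanish together. If they did, $(\omega^2)'''=6\omega'\omega''+2\omega\omega'''$ would vanish, forcing $\beta=0$, and then $\omega''\ne0$. By compactness, $|\omega''|+|\omega'''|\gtrsim\Lambda$ on the annulus.

Apply van der Corput's lemma [18, Ch. VIII] in the radial variable, on a bounded number of subintervals. For fixed $t>0$, it bounds these integrals by $O(\Lambda^{-1/3})$, uniformly in $(x',z)$.

Hence $\|P_1P_2\|\to0$ for every $t>0$. So each block $\Delta_l$ of each listed term tends to zero in $L^2$. These blocks vanish for large $l$. By Bernstein's inequality they are $O(l^{d/2}e^{-ct})$; for the term with $\mathcal T$, use $\|\Delta_l\mathcal T(P_1P_2)\|\lesssim l^{d/2}\|P_1\|\|P_2\|$. Dominated convergence in $(t,l)$ proves (6.5).

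The same argument gives $\|W\|_{L^2L^\infty}\to0$.

### Step 4. Conclusion

Choose a nice $\mathbf d_1$ with $C_0\|\mathbf d_1-\mathbf d_*\|\le\varepsilon_0/8$. Apply (P) to $\mathbf d_1$ with $\varepsilon=\varepsilon_0/4$. This gives a partition into $L$ intervals, which we now fix.

Let $\delta>0$ satisfy $(1+C_1)^L\delta\le\varepsilon_0$. Choose a nice $\mathbf d$ sufficiently close to $\mathbf d_*$, and in particular within distance $\delta$. Then the following hold for large $n$.

* By (6.4) applied to $\mathbf d-\mathbf d_1$, and by (6.3), $Z^a[\mathbf d]$ satisfies the first hypothesis of Proposition 10 on each of the $L$ intervals.
* Its defect $\mathcal R$ has norm at most $\delta/2$. This follows from (6.5), because by (6.1) and (2.2) the map $\mathbf d\mapsto f+U[\mathbf d]\cdot\nabla U[\mathbf d]$ is continuous into $L^1B^s$, and it vanishes at $\mathbf d_*$.
* Its initial value differs from $(\mathbb Pu_0^n,\eta_0^n)$ by at most $\delta/2$ in $B^s\times\mathcal H$.

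Apply Proposition 10 on the $L$ intervals in turn. At each step the error grows by at most a factor $1+C_1$, and the weighted norms stay finite. We obtain a global solution $Z^n$, unique and regular by §5, with

$$\|Z^n-Z^a[\mathbf d]\|_{X(\mathbb R_+)}\le C_L\delta .$$

It remains to identify the limit. By the explicit formulas, in $L^\infty B^s$ we have $(I-Q)u^a=U[\mathbf d]+o(1)$, and the complex amplitude of $Z^a$ equals

$$e^{-t(i\omega+2|D|^2)}\big(\zeta+i|D|^{1/2}\psi_0\big)+o(1).$$

Also $\|(I-\mathbb P)u^n\|_{B^s}\lesssim\mathfrak a(\eta^n)\|v^n\|_{B^s}$. Combine these facts with (6.1), (6.3) and $\|W\|_{L^2L^\infty}\to0$. Each quantity in Theorem 2 then has upper limit at most $C\delta$, with $C$ independent of $\delta$. Since $\delta$ can be taken arbitrarily small, the theorem follows. ∎

The threshold for $g+\sigma$ obtained here depends on the profile of the data, and the proof gives no explicit value for it.
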